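\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}(N,\mathbb{C})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Parity-time symmetry breaking transitions of maximal order in weakly dissipative Floquet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periodic modulation lets a lossy two-level system break parity-time ($\PT$) symmetry however weak the loss is. The transitions occur at exceptional points where two Floquet modes merge. Here we determine how many modes can be made to merge in a generic $N$-level system whose Hamiltonian and loss operator are fixed, so that only the waveform is free. We obtain the exact infimum, over all waveforms, of each gap between consecutive decay rates. The gaps that cannot close divide the modes into bands. We prove that on--off modulation with arbitrarily weak loss drives every band through a $\PT$ transition at which all of its modes merge, and that stronger loss cannot raise this order. With one lossy state and $N\ge3$, order $N$ is reached if and only if every energy eigenstate carries less than half of that state. For $n$ slightly detuned two-level atoms, arbitrarily weak interactions turn a system with no exceptional point into one with a transition of order $2^n$.
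\end{abstract}

\section{Introduction}

The spectrum of a $\PT$-symmetric Hamiltonian can change from real to complex at an exceptional point (EP), where eigenvalues and eigenvectors coalesce~\cite{Bender}. In a system with loss but no gain, the same transition appears as a splitting of decay rates that were equal~\cite{Guo}. The number of coalescing modes is the order of the EP. Static EPs of order $n+1$ are known for $n$ two-mode bosons~\cite{Graefe,Pan}, and $n+1$ is the highest order for $n$ identical independent qubits~\cite{Shi}. Interactions can also create EPs that are otherwise absent~\cite{Kato}.

A static two-level transition needs loss comparable to the coupling, and periodic driving removes this threshold~\cite{Joglekar,Lee}. Li et al.~\cite{Li} demonstrated this with noninteracting $^6$Li atoms. By switching either the loss or the coupling, they observed transitions at second-order EPs for very weak loss, and they proposed detuned and interacting systems as the next cases to study. Later work treated circuits, waveguide couplers and Lindblad qubits~\cite{Chitsazi,Leon,Teuber,Gunderson}, and found avoided crossings in place of EPs for a detuned dimer with square-wave loss~\cite{Leon}. For $N$ levels, Longhi~\cite{Longhi} obtained Floquet EPs of higher order when several levels are resonant with a perturbation that has only positive frequencies. A real loss rate cannot have such a spectrum. Ammari, Hiltunen and Kosche~\cite{Ammari} analyzed weakly modulated systems for EPs that hold to a finite order of perturbation theory. These results do not say which orders a given passive system can reach.

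Here we answer this question for generic finite systems, exactly and at every dissipation strength. The answer is read from the diagonal blocks of the loss operator in the energy basis. It is attained with arbitrarily weak loss by either kind of switching used in Ref.~\cite{Li}, and it requires no parity symmetry. The proof builds on geometric control theory~\cite{JS,Krener} and on the work of San Martin and Tonelli on open matrix semigroups~\cite{SMT}, which has been used to obtain sufficient conditions for controllability~\cite{Santos}. The main new step is an explicit necessary and sufficient test for which spectral gaps persist under driving.

\section{Results}

\subsection{Protected gaps between decay rates.}

We consider the $N$-level Hamiltonian ($\hbar=1$, $N\ge2$)
\begin{equation}\label{eq:H}
H(t)=u(t)H_0-i\Gamma(t)L ,
\end{equation}
where $H_0$ is Hermitian and $L\ge0$. A \emph{drive} is a pair of piecewise continuous real functions $u,\Gamma$ of period $T$, with $\Gamma\ge0$ and mean $\bar\Gamma>0$. A \emph{pulse train of strength} $\epsilon$ is a drive with finitely many switchings per period, of one of two types:
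\begin{itemize}
\item time-periodic dissipation, with $u=1$ and $\Gamma(t)\in\{0,\epsilon\}$;
\item time-periodic coupling, with $\Gamma=\epsilon$ and $u(t)\in\{0,1\}$.
\end{itemize}
The experiment of Ref.~\cite{Li} has $H_0=J\sigma_x$, $L=|{\downarrow}\rangle\langle{\downarrow}|$ and one pulse per period.

Let $G$ be the evolution operator over one period, with eigenvalues $|\mu_1|\ge\dots\ge|\mu_N|$. The decay rates are $\gamma_j=-T^{-1}\ln|\mu_j|$. An EP of order $m\ge2$ is a Jordan block of $G$ of size $m$. We write $\nu$ for the largest block size over all drives, so that $\nu=1$ means that no drive has an EP.

All matrices are written in an orthonormal eigenbasis $|j\rangle$ of $H_0$, with energies $E_j$. We call $H_0$ \emph{nonresonant} if the $N-1$ differences $E_j-E_1$ are linearly independent over the rationals. This holds for almost every spectrum. For a set $A$ of levels with complement $B$, let $L_A$ and $L_B$ be the corresponding diagonal blocks of $L$, and define
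\begin{equation}\label{eq:delta}
a(A)=\lambda_{\max}(L_A),\quad b(A)=\lambda_{\min}(L_B),\quad
\delta_k=\max_{|A|=k}\,[\,b(A)-a(A)\,]
\end{equation}
for $1\le k<N$. If $a(A)\le b(A)$, then $A$ consists of $k$ levels with the smallest entries $L_{jj}$. When these entries are distinct, only one set has to be tested for each $k$.

\begin{theorem}\label{th:gap}
For any $H_0$, if $|A|=k$ and $a(A)\le b(A)$, then every drive satisfies
\begin{equation}\label{eq:bound}
\gamma_k\le a(A)\,\bar\Gamma,\qquad \gamma_{k+1}\ge b(A)\,\bar\Gamma .
\end{equation}
If $H_0$ is nonresonant, then
\begin{equation}\label{eq:inf}
\inf_{\rm drives}\frac{\gamma_{k+1}-\gamma_k}{\bar\Gamma}=\max(\delta_k,0).
\end{equation}
The infimum is unchanged if only pulse trains of one type, weaker than any given strength, are allowed.
\end{theorem}

The theorems are proved in Methods. We cut the list $1,\dots,N$ after every $k$ with $\delta_k\ge0$ and call the pieces \emph{bands}. Their sizes are $N_1,\dots,N_r$. By Theorem~\ref{th:gap}, no Jordan block can extend across a cut with $\delta_k>0$.

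\subsection{$\PT$ transitions of maximal order with time-periodic driving.}

Join two levels $j\ne l$ when $L_{jl}\ne0$, and call the system \emph{connected} if this graph is connected. Otherwise $G$ is block diagonal and each component can be treated separately. Let $K=L-(\tr L)/N$ be the traceless part of the loss. We call the system \emph{balanced} if there is a parity operator $\cP=\cP^\dagger=\cP^{-1}$ that commutes with $H_0$ and anticommutes with $K$.

The standard model of a $\PT$ transition of order $m$ is~\cite{Graefe}
\begin{equation}\label{eq:model}
h_m(\lambda)=S_x+i\lambda S_z
\end{equation}
for spin $S=(m-1)/2$. Its eigenvalues are $j\sqrt{1-\lambda^2}$ with $j=-S,\dots,S$, and $h_m(1)$ is a single Jordan block. The $\PT$-symmetric Hamiltonian of Ref.~\cite{Li} is a multiple of $h_2$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $H_0$ be nonresonant, and let the system be connected and not balanced. There are constants $C,\epsilon_0>0$, an open interval $I\ni1$, an invertible matrix $Y$ and nonzero numbers $z_1,\dots,z_r$ of distinct moduli with the following property. For every $0<\epsilon\le\epsilon_0$ and either type, there are pulse trains of strength $\epsilon$ and period at most $C/\epsilon$, with switching times depending smoothly on $\lambda\in I$, for which
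\begin{equation}\label{eq:main}
G(\lambda)\propto Y\Big[\bigoplus_{\beta=1}^r z_\beta\, e^{-ih_{N_\beta}(\lambda)}\Big]Y^{-1}
\end{equation}
holds exactly. Hence $\nu\ge\max_\beta N_\beta$, and if no $\delta_k$ vanishes,
\begin{equation}\label{eq:nu}
\nu=\max_\beta N_\beta .
\end{equation}
Moreover, every invertible matrix is proportional to the Floquet operator of some drive if and only if all $\delta_k<0$. In that case each matrix is obtained with pulse trains of either type and of any sufficiently small strength.
\end{theorem}

For $\lambda<1$ the modes of each band share one decay rate. They coalesce at $\lambda=1$, and for $\lambda>1$ all their rates differ. Thus the switching times alone break and restore the symmetry. The symmetry belongs to the stroboscopic dynamics, and $H(t)$ need not have it. Since $\bar\Gamma T\le C$, the survival probability over one period is at least $e^{-2C\|L\|}$, however small $\epsilon$ is.

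\subsection{Systems with balanced loss.}

Balanced systems are the direct multilevel analogs of the one in Ref.~\cite{Li}. Their rescaled evolution conserves $\langle\psi|\cP|\psi\rangle$, and this sets the order.

\begin{theorem}\label{th:bal}
Let the frequencies $E_j-E_l$, $j\ne l$, be nonzero and distinct. Let the system be connected and balanced, with $p$ even and $q$ odd levels. Then
\begin{equation}\label{eq:nubal}
\nu=\min\{N,\ 2\min(p,q)+1\}.
\end{equation}
Pulse trains as in Theorem~\ref{th:main} realize $G(\lambda)\propto Y[e^{-ih_\nu(\lambda)}\oplus 1_{N-\nu}]Y^{-1}$ with $Y$ unitary.
\end{theorem}

The case $p=q=1$ gives the second-order transitions of Ref.~\cite{Li}.

\subsection{A single lossy state.}

Let $L=|d\rangle\langle d|$, where $|d\rangle$ is a unit vector and all weights $w_j=|\langle j|d\rangle|^2$ are positive. Then $a(A)=\sum_{j\in A}w_j>0$, while $b(A)=0$ whenever $|B|\ge2$. Therefore $\delta_k<0$ for $k\le N-2$, and $\delta_{N-1}=2w_{\max}-1$.

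\begin{corollary}\label{co:one}
For $N\ge3$ and nonresonant $H_0$,
\begin{equation}
\nu=\begin{cases}N,& w_{\max}<1/2,\\ N-1,& w_{\max}\ge1/2,\end{cases}
\end{equation}
and a transition of this order occurs at arbitrarily weak loss.
\end{corollary}

Indeed, the system is connected, and it is not balanced because the spectrum of $K$ is not symmetric about zero. Theorem~\ref{th:main} gives everything except the upper bound at $w_{\max}=1/2$. There Eq.~\eqref{eq:bound} gives $\gamma_N\ge\bar\Gamma/2$, while $\det G$ gives $\sum_j\gamma_j=\bar\Gamma$, so the rates cannot all be equal.

For two levels with detuning, $H_0=J\sigma_x+\Delta\sigma_z$ and $|d\rangle=|{\downarrow}\rangle$, Theorem~\ref{th:gap} gives the sharp bound
\begin{equation}\label{eq:detuned}
\gamma_2-\gamma_1\ge\frac{|\Delta|}{\sqrt{J^2+\Delta^2}}\,\bar\Gamma .
\end{equation}
The avoided crossings found for square waves in Ref.~\cite{Leon} therefore persist for every loss waveform and every strength.

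\subsection{Interacting atoms.}

Take $n\ge2$ two-level atoms with Ising interactions and a common loss beam,
\begin{equation}\label{eq:ising}
H_0=\sum_i(J_i\sigma_x^i+\Delta_i\sigma_z^i)+\sum_{i<j}U_{ij}\sigma_z^i\sigma_z^j,\qquad
L=\sum_i|{\downarrow}\rangle\langle{\downarrow}|_i .
\end{equation}
Here $N=2^n$, and $G$ describes the runs in which no atom is lost. If $U=0$ and all $\Delta_i\ne0$, then $G$ is a tensor product of matrices that are diagonalizable by Eq.~\eqref{eq:detuned}. No drive then has an EP. Interactions change this.

\begin{corollary}\label{co:ising}
(i) For almost all $(J_i,\Delta_i,U_{ij})$, one has $\nu\ge\binom{n}{\lfloor n/2\rfloor}$.

(ii) For almost all $(J_i,\Delta_i)$ with $\sum_i|\Delta_i|/\sqrt{J_i^2+\Delta_i^2}<1/2$, and almost all sufficiently small $(U_{ij})$, one has $\nu=2^n$.

In both cases a transition of at least the stated order occurs at arbitrarily weak loss.
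\end{corollary}

No parameter of $H_0$ has to be tuned to reach these transitions.

\section{Discussion}

The transitions at weak loss observed in Ref.~\cite{Li} extend to generic finite systems, with an order fixed by Eq.~\eqref{eq:nu} or Eq.~\eqref{eq:nubal}. The dissipation strength sets the time scale and has no effect on the highest attainable order. When there is a single band, the transition can be identified from the survival probability rescaled by the mean decay rate. For a generic initial state, this quantity after $\ell$ periods is bounded for $\lambda<1$, grows as $\ell^{2(N-1)}$ at $\lambda=1$, and grows exponentially for $\lambda>1$.

The results have three limitations. First, the proof establishes that the pulse trains exist but does not give their switching times in closed form. We do not estimate how $C$, $\epsilon_0$ or the required timing precision depend on $N$ or on the interaction strength. Second, when some $\delta_k=0$ outside the balanced and single-state cases, we only bound $\nu$: from below by the bands, and from above by the cuts with $\delta_k>0$. Third, we do not classify resonant spectra. Some hypothesis on the spectrum is necessary, because the noninteracting atoms of Corollary~\ref{co:ising}(ii) have all $\delta_k<0$ and yet have no EP.

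\section{Methods}

\subsection{Bounds on the decay rates.}

We first prove Eq.~\eqref{eq:bound}. It is a driven counterpart of the fact that off-diagonal perturbations do not close a gap between separated blocks~\cite{DK}, and the proof uses the standard inertia argument for Stein's inequality.

Suppose $a<c<b$. Let $\eta=P_A-P_B$, where $P_A,P_B$ are the projectors onto the two sets of levels, and let $Q(\psi)=\langle\psi|\eta|\psi\rangle$. Replacing $L$ by $L-c$ changes $G$ to $G_c=e^{c\bar\Gamma T}G$. Since $\eta$ commutes with $H_0$ and the off-diagonal blocks of $L$ cancel in $\eta L+L\eta$, the shifted evolution obeys
\begin{equation}\label{eq:Q}
\frac{dQ}{dt}=2\Gamma(t)\big[\langle\psi_A|c-L_A|\psi_A\rangle+\langle\psi_B|L_B-c|\psi_B\rangle\big].
\end{equation}
Thus $Q(G_c\psi)>Q(\psi)$ for $\psi\ne0$, and $G_c$ has no eigenvalue of modulus one.

For nonzero $\psi$ in the spectral subspace of $G_c$ inside the unit circle, $Q(\psi)<\lim_{\ell\to\infty}Q(G_c^\ell\psi)=0$. This subspace therefore has dimension at most $N-k$. Using $G_c^{-\ell}$, we find that $Q$ is positive on the spectral subspace outside the circle, which has dimension at most $k$. The dimensions add to $N$, so $\gamma_k<c\bar\Gamma<\gamma_{k+1}$. Letting $c$ tend to $a$ and to $b$ gives Eq.~\eqref{eq:bound}. If $a=b$, apply this to $L+\theta P_B$ and let $\theta\downarrow0$.

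\subsection{Synthesis by weak pulse trains.}

From now on we take $H_0$ traceless and replace $L$ by $K$ in the evolution. This multiplies $G$ by a scalar, and we denote the result by $\hat G$. Let $\TT$ be the torus obtained as the closure of $\{e^{iH_0t}\}$, and set
\[
\cO=\{RKR^\dagger:R\in\TT\}.
\]
If $H_0$ is nonresonant, Kronecker's theorem shows that $\TT$ consists of all diagonal unitary matrices of determinant one. The convex hull of $\cO$ then contains the Haar average $\diag K$. It also contains $(K+\eta K\eta)/2=K_A\oplus K_B$ for every $A$.

\begin{lemma}\label{le:pulse}
Let $R\in\TT$, let $K_1,\dots,K_M$ lie in the convex hull of $\cO$, and put
\begin{equation}\label{eq:Phi}
\Phi(s)=R\,e^{-s_MK_M}\cdots e^{-s_1K_1},
\end{equation}
with $s$ in a closed ball on which all $s_j>0$. For each $\rho>0$ there are $C,\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$ and either type. There are pulse trains of strength $\epsilon$ and period at most $C/\epsilon$, with switching times affine in $s$, for which $\|\hat G-\Phi\|_{C^1}<\rho$ and $|\bar\Gamma T-\sum_js_j|<\rho$.
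\end{lemma}

\begin{proof}
All propagators below are entire functions of $s$, and all estimates are uniform for bounded complex $s$. By Cauchy's formula it suffices to approximate $\Phi$ uniformly.

\emph{Averaging.} Using Fej\'er kernels, choose strictly positive trigonometric polynomials $f_j$ on $\TT$, of mean one, such that $\tilde K_j=\int_\TT f_j(R')R'KR'^\dagger dR'$ is as close to $K_j$ as desired. For small $\kappa>0$, take $u=1$ and
\[
\Gamma_s(t)=\kappa s_jf_j(e^{iH_0t}),\qquad (j-1)/\kappa\le t<j/\kappa .
\]
In the interaction picture, the $j$th interval is governed by $\dot y=-\kappa F(t)y$, where $F$ is a matrix trigonometric polynomial. Its time average is $\bar F=s_j\tilde K_j$, since each nontrivial character of $\TT$ averages to zero along $e^{iH_0t}$. Let $Z(t)$ be a bounded primitive of $F-\bar F$. Then $v=(1+\kappa Z)y$ satisfies $\dot v=-\kappa\bar Fv+O(\kappa^2)v$. By Gr\"onwall's inequality, the propagator over the interval is $e^{-s_j\tilde K_j}+O(\kappa)$.

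\emph{Final phase.} For any given tolerance, some finite segment $\{e^{-iH_0t}:0\le t\le\tau_0\}$ comes within that tolerance of every point of $\TT$. So does each of its translates. We can therefore prolong the last interval by at most $\tau_0$, to a final time $T'$ at which $e^{-iH_0T'}$ is close to $R$. The bound $\tau_0$ does not depend on $\kappa$, so the interaction-picture propagator changes by $O(\kappa)$. Also $\int_0^{T'}\Gamma_s\,dt=\sum_js_j+O(\kappa)$.

\emph{Pulses.} Divide $[0,T']$ into equal cells of small length $h$. On a cell put $D=\int\Gamma_s\,dt$, which is linear in $s$. The propagator of the cell is
\begin{equation}\label{eq:cell}
e^{-iH_0h}\,[\,1-DK+O(\kappa h^2)\,].
\end{equation}
Choose constants with $0<c_1<s_jf_j<c_2$ on the real ball. For time-periodic dissipation, set $\kappa=\epsilon/c_2$ and switch the loss on for a time $D/\epsilon<h$ within the cell. For time-periodic coupling, set $\kappa=\epsilon/c_1$ and replace the cell by a time $h$ with $u=1$, followed by a time $D/\epsilon-h>0$ with $u=0$.

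Both replacements preserve $\int\Gamma\,dt$ and again have the form of Eq.~\eqref{eq:cell}. There are $O(1/(\kappa h))$ cells, each with a propagator of norm $1+O(\kappa h)$, so the total error is $O(h)$, uniformly in $\kappa$. The period is $O(1/\epsilon)$. The lemma follows by choosing first the $f_j$ and $\tau_0$, and then $h$ and $\epsilon_0$.
\end{proof}

We can now prove Eq.~\eqref{eq:inf}. The lower bound follows from Eq.~\eqref{eq:bound}. For the upper bound, let $A$ consist of $k$ levels with the smallest $L_{jj}$, and put
\[
X_\theta=(1-\theta)\diag K+\theta\,(K_A\oplus K_B),\qquad 0\le\theta\le1 .
\]
If $a(A)\le b(A)$, the gap between the $k$th and $(k+1)$th smallest eigenvalues of $X_1$ is $b(A)-a(A)\le\delta_k$. Otherwise, by continuity, the top of the $A$ block meets the bottom of the $B$ block at some $\theta$, and this gap of $X_\theta$ vanishes. Lemma~\ref{le:pulse} gives arbitrarily weak pulse trains with $\hat G\to e^{-X_\theta}$ and $\bar\Gamma T\to1$. Along them, $(\gamma_{k+1}-\gamma_k)/\bar\Gamma$ tends to that gap. This completes the proof of Theorem~\ref{th:gap}.

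\subsection{A semigroup of attainable operators.}

In this subsection the system is connected and its transition frequencies are nonzero and distinct. Nonresonance implies the second condition. The next lemma adapts the connected-graph argument used for closed quantum systems~\cite{Altafini}.

\begin{lemma}\label{le:lie}
The real Lie algebra $\mathfrak g$ generated by $\cO$ is $\mathfrak{su}(p,q)=\{X:X^\dagger\cP+\cP X=0,\ \tr X=0\}$ if the system is balanced, and $\mathfrak{sl}(N,\mathbb C)$ otherwise.
\end{lemma}

\begin{proof}
Write $X^\pm_{jl}(z)=z|j\rangle\langle l|\pm\bar z|l\rangle\langle j|$. Separating the frequencies in $e^{iH_0t}Ke^{-iH_0t}$ shows that $X^+_{jl}(z)\in\mathfrak g$ for every edge and all $z\in\mathbb C$. For distinct indices,
\[
[X^\pm_{jl}(z),X^+_{lm}(1)]=X^\mp_{jm}(z),\qquad
[X^+_{jl}(i),X^+_{jl}(1)]=2i\big(|j\rangle\langle j|-|l\rangle\langle l|\big).
\]
Choose a spanning tree, and let $\cP$ be diagonal with signs alternating along its edges. Applying these relations along paths in the tree gives $\mathfrak g\supset\mathfrak{su}(p,q)$.

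Now $\mathfrak{sl}(N,\mathbb C)=\mathfrak{su}(p,q)\oplus i\,\mathfrak{su}(p,q)$. The simple algebra $\mathfrak{su}(p,q)$ acts irreducibly on the second summand, so $\mathfrak g$ is either $\mathfrak{su}(p,q)$ or the whole algebra. In the first case $K$ anticommutes with $\cP$, and the system is balanced. Conversely, the parity of a balanced system is diagonal and alternates along edges. It therefore equals $\pm\cP$, and $\cO\subset\mathfrak{su}(p,q)$.
\end{proof}

Let $\cG$ be the corresponding connected group, $\mathrm{SU}(p,q)$ or $\SL$. It contains $\TT$ and every $\hat G$. Let $\Sigma\subset\cG$ be the set of all values $\Phi(s)$ of maps of the form~\eqref{eq:Phi}, with $K_j\in\cO$ and $s_j>0$, at points where the differential of $\Phi$ has rank $\dim_{\mathbb R}\cG$. We denote its closure in $\cG$ by $\overline\Sigma$.

\begin{lemma}\label{le:semi}
(a) $\Sigma$ is a nonempty open semigroup, and $\Sigma\overline\Sigma\cup\overline\Sigma\Sigma\subset\Sigma$.

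(b) $\overline\Sigma$ contains $\TT$, and it contains $e^{-X}$ for every $X$ in the closed convex cone generated by $\cO$.

(c) Each $g_*\in\Sigma$ has a neighborhood in $\cG$ and constants $C,\epsilon_0>0$ with the following property. For $0<\epsilon\le\epsilon_0$ and either type, every $g$ in the neighborhood equals $\hat G$ for a pulse train of strength $\epsilon$ and period at most $C/\epsilon$, with switching times smooth in $g$.
\end{lemma}

\begin{proof}
We use Krener's theorem~\cite{Krener} in the following form. If a family of matrices generates the Lie algebra of $\cG$, then there are products $e^{s_MX_M}\cdots e^{s_1X_1}$, with $X_j$ in the family, $s_j>0$ and $\sum_js_j$ arbitrarily small, at which the differential in $s$ has full rank. Hence $1\in\overline\Sigma$.

The set $\Sigma$ is open by the submersion theorem. Factors from $\TT$ can be moved to the left of a product because $\cO$ is invariant under conjugation by $\TT$, and adding factors cannot lower the rank. So $\Sigma$ is a semigroup, and it is stable under multiplication by $\TT$ and by $e^{-sK'}$ with $K'\in\cO$, $s>0$. Together with $1\in\overline\Sigma$ and the Lie product formula, this gives (b).

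If $g\in\Sigma$ and $x\in\overline\Sigma$, choose $x'\in\Sigma$ so close to $x$ that $x'^{-1}xg\in\Sigma$. Then $xg=x'(x'^{-1}xg)\in\Sigma$. The other order is treated in the same way, which proves (a).

For (c), write $g_*=\Phi(s_*)$ and restrict $\Phi$ to an affine subspace through $s_*$ on which it is a local diffeomorphism onto $\cG$. By the inverse function theorem, every smooth map into $\cG$ that is sufficiently $C^1$-close to this restriction has a smooth right inverse on one fixed neighborhood of $g_*$. Lemma~\ref{le:pulse} supplies such maps.
\end{proof}

\subsection{Closing one gap.}

In this subsection and the next we assume the hypotheses of Theorem~\ref{th:main}. Thus $\cG=\SL$ and $\TT$ is its full diagonal unitary torus.

\begin{lemma}\label{le:one}
If $\delta_k<0$, then some $g\in\Sigma$ has $|\mu_k|=|\mu_{k+1}|$.
\end{lemma}

\begin{proof}
Suppose that $|\mu_k|>|\mu_{k+1}|$ throughout $\Sigma$. We construct a set $A$ of $k$ levels with $a(A)\le b(A)$.

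\emph{A determinant without zeros.} The product $\chi(g)=\mu_1\cdots\mu_k$ is the simple, strictly dominant eigenvalue of the exterior power $\wedge^kg$. It is therefore holomorphic and nonzero on $\Sigma$. Fix $g_0\in\Sigma$ and write its spectral projector for $\mu_1,\dots,\mu_k$ as $V_0W_0^\dagger$, with $N\times k$ matrices satisfying $W_0^\dagger V_0=1$. As $\ell\to\infty$, the matrices $\wedge^kg_0^\ell/\chi(g_0)^\ell$ tend to $\wedge^k(V_0W_0^\dagger)$, which has rank one. By continuity of eigenvalues,
\[
\frac{\chi(gg_0^\ell)}{\chi(g_0)^\ell}\longrightarrow\det(W_0^\dagger gV_0)
\]
locally uniformly for $g\in\Sigma$. The limit is holomorphic on the connected group $\cG$ and equals one at the identity, so it does not vanish on any open set. By Hurwitz's theorem it has no zero in $\Sigma$.

By Lemma~\ref{le:semi}(a) we may replace $g$ by $g_2gg_1$, with $g_1,g_2\in\Sigma$ and $g\in\overline\Sigma$. The matrices $g_1V_0$ and $g_2^\dagger W_0$ fill open sets, because $\cG$ acts transitively on $N\times k$ matrices of rank $k$. Hence there are open balls $\mathcal V,\mathcal W$ of such matrices with
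\begin{equation}\label{eq:nozero}
\det(W^\dagger gV)\ne0\qquad(V\in\mathcal V,\ W\in\mathcal W,\ g\in\overline\Sigma).
\end{equation}
The same holds for nonzero scalar multiples of $g$.

\emph{Winding numbers select $A$.} By the Cauchy--Binet formula, the polynomial $\det(W^\dagger\diag(\zeta_1,\dots,\zeta_N)V)$ is affine in each $\zeta_j$ and homogeneous of degree $k$. By Eq.~\eqref{eq:nozero} it has no zero with all $|\zeta_j|=1$. Its winding number as $\zeta_j$ goes around the unit circle is thus $0$ or $1$. By continuity this number does not depend on the other variables or on $V,W$. By homogeneity the $N$ winding numbers add to $k$. Let $A$ be the set of the $k$ indices with winding number $1$.

\emph{The blocks are separated.} For $t\ge0$ and $|z|=1$, Lemma~\ref{le:semi}(b) shows that $(zP_A+P_B)e^{-t(L_A\oplus L_B)}$ is a scalar multiple of an element of $\overline\Sigma$. Hence
\[
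\varphi_t(z)=\det\big(z\,W_A^\dagger e^{-tL_A}V_A+W_B^\dagger e^{-tL_B}V_B\big)
\]
has no zero on the unit circle. Here the subscripts on $V,W$ select rows. The winding number of $\varphi_t$ is $k$ at $t=0$, and hence for all $t\ge0$. Its degree is at most $k$, so the degree is exactly $k$ and all roots lie in the unit disk. In particular $V_A$ and $W_A$ are invertible.

Put $X=V_BV_A^{-1}$ and $Z=(W_BW_A^{-1})^\dagger$. The roots of $\varphi_t$ are the eigenvalues of $-e^{tL_A}Ze^{-tL_B}X$, so
\[
\big|\tr\big(e^{tL_A}Ze^{-tL_B}X\big)\big|\le k\qquad(t\ge0).
\]
This holds for $X$ and $Z$ ranging independently over nonempty open sets. The trace is bilinear and open sets span, so it is bounded in $t$ for every $X$ and $Z$. Take $Z=X^\dagger=|v\rangle\langle v'|$, where $v$ is a unit eigenvector of $L_A$ for $a(A)$ and $v'$ is a unit eigenvector of $L_B$ for $b(A)$. The trace is then $e^{t[a(A)-b(A)]}$. Thus $a(A)\le b(A)$, contrary to $\delta_k<0$.
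\end{proof}

\subsection{Closing the gaps together.}

The next argument follows the control-set and Weyl-group method of Ref.~\cite{SMT}. We give it in full because we need the Jordan form.

\begin{lemma}\label{le:all}
$\Sigma$ contains a matrix with exactly $r$ Jordan blocks, of sizes $N_1,\dots,N_r$, whose eigenvalues have distinct moduli. If $r=1$, then $\Sigma=\cG$.
\end{lemma}

\begin{proof}
A flag is a chain of subspaces of dimensions $1,\dots,N$, and $\cG$ acts transitively on flags. Call $g$ regular if its eigenvalues have distinct moduli. Regular matrices are dense. For regular $g$, let $\xi(g)$ be the flag spanned by its eigenvectors in order of decreasing modulus. Then $g^\ell\xi\to\xi(g)$ for an open dense set of flags $\xi$.

Let $\mathcal C=\bigcap_\xi\Sigma\xi$ be the set of flags reachable from every flag. Then $\Sigma\,\mathcal C\subset\mathcal C$. Moreover, $\xi(g)\in\mathcal C$ for every regular $g\in\Sigma$. Indeed, each $\Sigma\xi$ is open, so it contains a flag that powers of $g$ send toward $\xi(g)$. Its images eventually enter $\Sigma^{-1}\xi(g)$, which is an open neighborhood of $\xi(g)$.

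Call the set of flags that agree with a given flag except in dimension $k$ a $k$-pencil. Suppose $\delta_k<0$, and take the matrix from Lemma~\ref{le:one}. Perturb the diagonal of its Schur form within $\Sigma$ so that the eigenvalues are distinct, $\mu_k/\mu_{k+1}$ is a root of unity, and no other moduli coincide. A power of the result is diagonalizable with $\mu_k=\mu_{k+1}$. An arbitrarily small further perturbation makes any chosen line in this two-dimensional eigenspace the dominant one. Thus $\mathcal C$ contains a whole $k$-pencil. Every flag of $\mathcal C$ is the image under $\Sigma$ of a flag in this pencil, and matrices map pencils onto pencils. So $\mathcal C$ contains the $k$-pencil through each of its flags.

Now fix a regular $g\in\Sigma$ and work in its ordered eigenbasis. Let $\mathfrak S$ be the group of permutations that preserve each band, and let $\xi_\pi$ be the flag of the basis permuted by $\pi$. The group $\mathfrak S$ is generated by the transpositions $(k,k+1)$ with $\delta_k<0$. Therefore $\xi_\pi\in\mathcal C$ for all $\pi\in\mathfrak S$, and there are $x_\pi,y_\pi\in\Sigma$ with $x_\pi\xi(g)=\xi_\pi$ and $y_\pi\xi_\pi=\xi(g)$. The product
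\begin{equation}\label{eq:prod}
\prod_{\pi\in\mathfrak S}y_\pi\,g^\ell x_\pi ,
\end{equation}
in any fixed order, preserves $\xi(g)$ and so is upper triangular. Its $j$th diagonal entry is $c_j\omega_j^\ell$, where $c_j$ does not depend on $\ell$ and $\omega_j=\prod_\pi\mu_{\pi(j)}$. The number $\omega_j$ is constant on each band, and its modulus decreases strictly from one band to the next.

Since $\prod_jc_j=1$, there is a traceless diagonal matrix $Z$ with $e^Z=\diag(c_j)$. For large $\ell$ we have $ge^{-Z/\ell}\in\Sigma$. Using this matrix in place of $g$ in the factor $\pi=\mathrm{id}$ changes the diagonal of the product~\eqref{eq:prod} to $\omega_j^\ell$. By openness we can also make every entry just above the diagonal nonzero. Each band then forms one Jordan block. Blocks with different eigenvalues decouple by a similarity, which proves the first claim.

If $r=1$, all $\omega_j$ equal one. Perturbing the diagonal to distinct roots of unity with product one gives an element of $\Sigma$ of finite order. Then $\Sigma$ contains a neighborhood of the identity, which generates the connected group $\cG$.
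\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $e^{-ih_m(1)}$ is a single unipotent Jordan block, the matrix in Lemma~\ref{le:all} equals the right side of Eq.~\eqref{eq:main} at $\lambda=1$ for suitable $Y$ and $z_\beta$. That expression is a smooth curve in $\cG$, and Lemma~\ref{le:semi}(c) realizes it for $\lambda$ near one. If no $\delta_k$ vanishes, Theorem~\ref{th:gap} confines every Jordan block of every drive to one band. This gives Eq.~\eqref{eq:nu}.

If all $\delta_k<0$, then $\Sigma=\cG$, and Lemma~\ref{le:semi}(c) applies to every element of $\cG$. If some $\delta_k\ge0$, then Eq.~\eqref{eq:Q} with $a\le c\le b$ shows that every $G$ maps the cone $Q>0$ into itself. Not every invertible matrix does so.
\end{proof}

\subsection{Balanced systems.}

Theorem~\ref{th:bal} combines the synthesis above with a classical type of controllability argument~\cite{JS} and the known restriction on Jordan blocks in an indefinite metric~\cite{GLR}.

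The Haar average of $RKR^\dagger$ over $\TT$ is $\diag K=0$. A linear functional that is nonnegative on $\cO$ therefore vanishes on $\cO$, so the closed convex cone generated by $\cO$ is its linear span. By Lemma~\ref{le:semi}(b), $\overline\Sigma$ contains the group generated by the exponentials of this span, which is $\cG$. Lemma~\ref{le:semi}(a) then gives $\Sigma=\mathrm{SU}(p,q)$.

The reflection $|S,j\rangle\mapsto|S,-j\rangle$ commutes with $S_x$, anticommutes with $S_z$, and has signature $(\lceil m/2\rceil,\lfloor m/2\rfloor)$. When $m$ is the right side of Eq.~\eqref{eq:nubal}, this signature fits inside $(p,q)$ or $(q,p)$. A unitary conjugate of $e^{-ih_m(\lambda)}\oplus1$ is then a curve in $\mathrm{SU}(p,q)$, and Lemma~\ref{le:semi}(c) realizes it near $\lambda=1$.

Conversely, let the largest Jordan block of $\hat G\in\mathrm{SU}(p,q)$ have size $m$. By uniqueness of the Jordan decomposition, the unipotent part of $\hat G$ also preserves $\cP$. Its logarithm $Z$ satisfies $Z^\dagger\cP=-\cP Z$ and $Z^m=0$. The form $\cP$ thus vanishes on the range of $Z^{\lceil m/2\rceil}$, which has dimension at least $\lfloor m/2\rfloor$. Hence $\lfloor m/2\rfloor\le\min(p,q)$, and Theorem~\ref{th:bal} follows.

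\subsection{The Ising model.}

We verify the hypotheses of Theorem~\ref{th:main} for Eq.~\eqref{eq:ising} and then locate the bands.

\emph{Nonresonance.} Fix integers $m_j$, not all zero, with $\sum_jm_j=0$. The product of $\sum_jm_jE_{\pi(j)}$ over all permutations $\pi$ is symmetric in the energies, so it is a polynomial in the parameters. Since there are countably many choices of $m_j$, it suffices to show that this polynomial is not identically zero.

Near $J=U=0$, $\Delta_i=2^i$, the spectrum is simple and the energies are analytic functions $E_x$ labeled by $x\in\{\pm1\}^n$. If the polynomial vanished identically, one factor would vanish identically near this point. After relabeling, $\sum_xm_xE_x\equiv0$. Choose a nonempty set $\Lambda$ of atoms and $i\in\Lambda$. Set all $J$'s and $U$'s to zero except $J_i$ and the couplings $U_{ij}$ with $j\in\Lambda\setminus\{i\}$. Then
\[
E_x=x_i\,f\Big(\Delta_i+\sum_{j\in\Lambda\setminus\{i\}}U_{ij}x_j\Big)+\sum_{j\ne i}\Delta_jx_j,
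\qquad f(y)=\sqrt{J_i^2+y^2}.
\]
Differentiate the relation once in $\Delta_i$ and once in each of these $U_{ij}$, and set $U=0$. This gives
\[
f^{(|\Lambda|)}(\Delta_i)\sum_xm_x\prod_{j\in\Lambda}x_j=0 .
\]
For $J_i\ne0$ the function $f$ is not a polynomial, so the sum vanishes. It also vanishes for empty $\Lambda$. The products $\prod_{j\in\Lambda}x_j$ form a basis of the functions on $\{\pm1\}^n$. Hence all $m_x=0$, a contradiction.

\emph{Connectedness and balance.} Let $\Pi$ project onto the eigenspace of $L$ with eigenvalue $m=\lfloor n/2\rfloor$. Take $U=0$ and all $J_i\ne0$, with simple spectrum, and consider two product eigenstates that differ only at atom $i$. The element of $\Pi$ between them is a nonzero factor times $p_{m-1}-p_m$, where $p_l$ is the probability that exactly $l$ of the other atoms are in $|{\downarrow}\rangle$. This difference is a nonzero polynomial in the single-atom probabilities, since it equals one when $m-1$ of them are one and the rest are zero. So the graph of $\Pi$ is connected for some parameter values.

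For simple spectrum, this graph is connected exactly when $H_0$ and $\Pi$ generate the full matrix algebra. That property is witnessed by a nonzero determinant polynomial in the parameters, so it holds almost everywhere. Because $\Pi$ is a function of $L$, the system is then connected as well. Finally, a balanced system has $\tr(H_0K)=0$, which here requires $\sum_i\Delta_i=0$. Theorem~\ref{th:main} thus applies for almost all parameters.

\emph{Part (i).} Suppose that the $k$th and $(k+1)$th smallest eigenvalues of $L$ both equal $m$, and that $a(A)\le b(A)$ for some $|A|=k$. The min--max principle gives $m\le a(A)\le b(A)\le m$. If $L\psi=m\psi$, then
\[
0=\operatorname{Re}\langle\psi|\eta(m-L)|\psi\rangle
=\langle\psi_A|m-L_A|\psi_A\rangle+\langle\psi_B|L_B-m|\psi_B\rangle .
\]
Both forms are nonnegative, so $(L_A-m)\psi_A=0$ and $(L_B-m)\psi_B=0$. The $B$ component of $(L-m)\psi=0$ now gives $P_BL\psi_A=0$, and hence $L\psi_A=m\psi_A$. Thus $P_A$ commutes with $\Pi$, which contradicts the connectedness of its graph. It follows that $\delta_k<0$ for all such $k$, and one band has size at least $\operatorname{rank}\Pi=\binom nm$.

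\emph{Part (ii).} Put $c_i=\Delta_i/\sqrt{J_i^2+\Delta_i^2}$ and $c=\sum_i|c_i|$, with $0<c<1/2$. At $U=0$, in terms of Pauli matrices $\tau^i$ in the single-atom energy bases,
\[
K=-\frac12\sum_i\Big(c_i\tau_z^i+\sqrt{1-c_i^2}\,\tau_x^i\Big).
\]
The difference $b-a$ can be computed from $K$ in place of $L$. All diagonal entries of $K$ lie in $[-c/2,c/2]$. Two levels that differ at one atom give a $2\times2$ block with eigenvalues $\pm1/2$, shifted by at most $c/2$. If $A$ contains such a pair, then
\[
\lambda_{\max}(K_A)\ge(1-c)/2>c/2\ge\lambda_{\min}(K_B).
\]
The symmetric estimate applies if $B$ contains such a pair. In the remaining case, $A$ and $B$ are the even and odd vertices of the hypercube. Then $K_A$ and $K_B$ are diagonal, traceless and not both zero, so again $a>b$.

Hence all $\delta_k<0$ at $U=0$. For almost all $(J_i,\Delta_i)$ the spectrum there is simple, and these strict inequalities persist for small $U$. By Fubini's theorem, for almost all such $(J_i,\Delta_i)$, Theorem~\ref{th:main} applies with a single band for almost all sufficiently small $U$. This proves Corollary~\ref{co:ising}.

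\section{Data availability}
All results are analytical. No experimental or numerical data were generated.

\begin{thebibliography}{99}
\bibitem{Bender} Bender, C. M. \& Boettcher, S. Real spectra in non-Hermitian Hamiltonians having $\PT$ symmetry. \emph{Phys. Rev. Lett.} \textbf{80}, 5243 (1998).
\bibitem{Guo} Guo, A. et al. Observation of $\PT$-symmetry breaking in complex optical potentials. \emph{Phys. Rev. Lett.} \textbf{103}, 093902 (2009).
\bibitem{Graefe} Graefe, E. M., G\"unther, U., Korsch, H. J. \& Niederle, A. E. A non-Hermitian $\PT$ symmetric Bose--Hubbard model: eigenvalue rings from unfolding higher-order exceptional points. \emph{J. Phys. A} \textbf{41}, 255206 (2008).
\bibitem{Pan} Pan, L., Chen, S. \& Cui, X. High-order exceptional points in ultracold Bose gases. \emph{Phys. Rev. A} \textbf{99}, 011601(R) (2019).
\bibitem{Shi} Shi, T., Smirnov, V., Shi, K. \& Zhang, W. Enhanced response at exceptional points in multi-qubit systems for sensing. arXiv:2502.16479 (2025).
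\bibitem{Kato} Kato, M. \& Yoshida, T. Interaction-enabled two- and three-fold exceptional points. arXiv:2602.14056 (2026).
\bibitem{Joglekar} Joglekar, Y. N., Marathe, R., Durganandini, P. \& Pathak, R. K. $\PT$ spectroscopy of the Rabi problem. \emph{Phys. Rev. A} \textbf{90}, 040101 (2014).
\bibitem{Lee} Lee, T. E. \& Joglekar, Y. N. $\PT$-symmetric Rabi model: perturbation theory. \emph{Phys. Rev. A} \textbf{92}, 042103 (2015).
\bibitem{Li} Li, J., Harter, A. K., Liu, J., de Melo, L., Joglekar, Y. N. \& Luo, L. Observation of parity-time symmetry breaking transitions in a dissipative Floquet system of ultracold atoms. \emph{Nat. Commun.} \textbf{10}, 855 (2019); arXiv:1608.05061.
\bibitem{Chitsazi} Chitsazi, M., Li, H., Ellis, F. M. \& Kottos, T. Experimental realization of Floquet $\PT$-symmetric systems. \emph{Phys. Rev. Lett.} \textbf{119}, 093901 (2017).
\bibitem{Leon} Le\'on-Montiel, R. de J. et al. Observation of slowly decaying eigenmodes without exceptional points in Floquet, dissipative, synthetic circuits. arXiv:1805.08393 (2018).
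\bibitem{Teuber} Teuber, L., Morawetz, F. \& Scheel, S. A passive $\PT$-symmetric Floquet-coupler. arXiv:2012.11991 (2020).
\bibitem{Gunderson} Gunderson, J., Muldoon, J., Murch, K. W. \& Joglekar, Y. N. Floquet exceptional contours in Lindblad dynamics with time-periodic drive and dissipation. arXiv:2011.02054 (2020).
\bibitem{Longhi} Longhi, S. Floquet exceptional points and chirality in non-Hermitian Hamiltonians. \emph{J. Phys. A} \textbf{50}, 505201 (2017).
\bibitem{Ammari} Ammari, H., Hiltunen, E. O. \& Kosche, T. Asymptotic Floquet theory for first order ODEs with finite Fourier series perturbation and its applications to Floquet metamaterials. arXiv:2110.08156 (2021).
\bibitem{JS} Jurdjevic, V. \& Sussmann, H. J. Control systems on Lie groups. \emph{J. Differ. Equ.} \textbf{12}, 313 (1972).
\bibitem{Krener} Krener, A. J. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control} \textbf{12}, 43 (1974).
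\bibitem{SMT} San Martin, L. A. B. \& Tonelli, P. A. Semigroup actions on homogeneous spaces. \emph{Semigroup Forum} \textbf{50}, 59 (1995).
\bibitem{Santos} dos Santos, A. L. \& San Martin, L. A. B. Controllability of control systems on complex simple Lie groups and the topology of flag manifolds. arXiv:1104.5030 (2011).
\bibitem{DK} Davis, C. \& Kahan, W. M. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} \textbf{7}, 1 (1970).
\bibitem{Altafini} Altafini, C. Controllability of quantum mechanical systems by root space decomposition of $\mathfrak{su}(N)$. \emph{J. Math. Phys.} \textbf{43}, 2051 (2002).
\bibitem{GLR} Gohberg, I., Lancaster, P. \& Rodman, L. \emph{Indefinite Linear Algebra and Applications} (Birkh\"auser, Basel, 2005).
\end{thebibliography}

\end{document}
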